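# One bag per demand: a short proof of the (2+ε)-approximation for Multiple Allocation k-Hub Center

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedito, Melo and Pedrosa showed that Multiple Allocation $k$-Hub Center has a $(2+\varepsilon)$-approximation running in time $O^*((\mathrm{tw}/\varepsilon)^{O(\mathrm{tw})})$. We give a short proof. Each demand is assigned in advance to one bag of a tree decomposition and is checked only there. Distances to hubs are certified by one local inequality on small integers. We also observe that no factor below 2 is possible, even on stars, unless P = NP.

## 1. Introduction

An instance of Multiple Allocation $k$-Hub Center (MA$k$HC) consists of:

- a connected undirected graph $G$ on $n\ge2$ vertices, with nonnegative rational edge lengths and shortest-path distance $d$;
- clients $\mathcal C$ and hub locations $\mathcal H$, not necessarily disjoint, with $V(G)=\mathcal C\cup\mathcal H$;
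- a nonempty set of demands $\mathcal D\subseteq\mathcal C^2$ and a positive integer $k\le|\mathcal H|$.

Write
$$c_{ab}(v)=d(a,v)+d(v,b),\qquad \operatorname{cost}(H)=\max_{(a,b)\in\mathcal D}\ \min_{h\in H}c_{ab}(h).$$
The task is to find a set $H\subseteq\mathcal H$ of size $k$ with minimum cost. We denote this minimum by OPT and the treewidth of $G$ by tw. The notation $O^*$ hides factors polynomial in the input size.

**Theorem 1** (Benedito, Melo and Pedrosa [1]). *For every $\varepsilon\in(0,1]$, a solution of cost at most $(2+\varepsilon)\,\mathrm{OPT}$ can be computed deterministically in time $O^*((\mathrm{tw}/\varepsilon)^{O(\mathrm{tw})})$.*

For larger $\varepsilon$, use the algorithm for $\varepsilon=1$.

### Previous work

In polynomial time, the best possible factor is 3 unless P = NP, even on planar graphs. Solving the problem exactly is W[1]-hard for the parameter $k+\mathrm{tw}$. See [1] for both facts. The special case $k$-Center has a $(1+\varepsilon)$-approximation with the running time of Theorem 1 [7], and that approach was extended to $k$-Supplier with outliers in [5]. Whether MA$k$HC has such an approximation scheme was left open in [1].

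To my knowledge, the only previous proof of Theorem 1 is the original one. For every node and coloring of a nice tree decomposition, it defines two sets of demands. It shows that these sets enclose the unknown set of demands that an optimal solution must serve from below that node, and it follows them through introduce, forget and join nodes. A separate induction represents distances by addition trees, so that Lampis's theorem on approximate addition trees [9] applies. The argument takes nine lemmas, after a preprocessing step that uses the 3-approximation.

### What is new

The main contribution is a simpler proof of Theorem 1, based on two changes.

1. **Each demand is checked at one bag, chosen independently of the solution** (Lemma 2). No sets of demands pass between nodes, so the enclosure argument and the case analysis by node type disappear.
2. **The rounding analysis is one inequality** (Lemma 4). An explicit formula gives the labels, with one unit of slack per edge of the decomposition tree. A vertex may have different labels in different bags. We need no addition trees, no up/down colors and no preliminary approximation algorithm.

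In addition, Proposition 6 answers the open question of [1] negatively, assuming P ≠ NP.

Several ideas are borrowed. The regions $E_{ab}$ below, their diameter bound and the threshold $r/2$ come from [1]. The fact that some bag lies within half the diameter of every vertex appears in [3, §5.2]; see also [6]. We prove it by the usual Helly argument for brambles [10]. Distance labels on bags are used in [4], and rounding on decompositions of logarithmic depth in [7, 9].

### Standard tools

A tree decomposition of $G$ is a tree $T$ with a bag $X_t\subseteq V(G)$ at each node $t$. The two ends of each edge lie in a common bag, and the nodes whose bags contain a given vertex form a nonempty subtree. The proof of Theorem 1 assumes only the following general facts.

- **(T1)** If $B\subseteq V(G)$ is nonempty and $G[B]$ is connected, then the nodes whose bags meet $B$ form a subtree of $T$.
- **(T2)** Pairwise intersecting subtrees of a finite tree have a common node (the Helly property).
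- **(T3)** In time $O^*(2^{O(\mathrm{tw})})$ one can compute a rooted tree decomposition with bags of size $O(\mathrm{tw})$, depth $O(\log n)$ and at most two children per node.

For (T3), compute a decomposition of width $w\le2\,\mathrm{tw}+1$ by [8]. Then convert it to a binary one of width at most $3w+2$ and depth $O(\log n)$ by [2]. The proof in [1] also uses this balancing step.

Fix a decomposition as in (T3). Let $m=O(\mathrm{tw})$ be its largest bag size, and let $L=O(\log n)$ be the number of nodes on a longest path of $T$. We write $d_T$ for the number of edges between two nodes of $T$, so $d_T\le L-1$.

## 2. One bag per demand

Fix a target cost $r>0$. For each demand $(a,b)$, let
$$E_{ab}=\{v\in V(G): c_{ab}(v)\le r\}.$$
A set of hubs has cost at most $r$ exactly when it meets every $E_{ab}$.

**Lemma 2.** *For every demand $(a,b)$ there is a node $t$ such that each vertex of $E_{ab}$ is within distance $r/2$ of some vertex of $X_t\cap E_{ab}$.*

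*Proof.* Assume $E_{ab}\neq\emptyset$, and let $G'=G[E_{ab}]$. If $v\in E_{ab}$ and $u$ lies on a shortest $a$–$v$ path, then
$$c_{ab}(u)\le d(a,u)+d(u,v)+d(v,b)=c_{ab}(v)\le r.$$
So $G'$ contains the shortest paths from $v$ to $a$, and likewise those from $v$ to $b$. Hence any $u,v\in E_{ab}$ are joined in $G'$ by a walk through $a$ and a walk through $b$ whose lengths sum to $c_{ab}(u)+c_{ab}(v)\le2r$. One of these walks has length at most $r$.

Let $B_v$ be the ball of radius $r/2$ around $v$, with distances measured in $G'$. It induces a connected subgraph. A $u$–$v$ walk of length at most $r$ in $G'$ starts in $B_u$, ends in $B_v$ and stays in $B_u\cup B_v$. Thus $B_u$ and $B_v$ share a vertex or are joined by an edge. In either case some bag meets both. By (T1) and (T2), one bag meets all the balls $B_v$. ∎

For each demand, find such a node by trying all nodes, and call it $t_{ab}$. This takes polynomial time.

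## 3. Certificates

Multiply $r$ and all edge lengths by a common factor so that $r=2L/\varepsilon$. This does not affect the sets $E_{ab}$ or the nodes $t_{ab}$. Put
$$R=r/2+L=(1+\varepsilon)\,r/2 .$$

A **state** of a node $t$ is a pair $(H_t,f_t)$, where
$$H_t\subseteq X_t\cap\mathcal H,\qquad f_t:X_t\to\{0,1,\dots,\lfloor R\rfloor\}\cup\{\infty\}.$$
Think of $H_t$ as the hubs opened at $t$, and of the label $f_t(x)$ as a promise that some hub is within distance $f_t(x)$ of $x$.

A **certificate** assigns a state to every node so that the following two rules hold at each node $t$.

**(A)** For every $x\in X_t$ with $f_t(x)<\infty$, either $d(x,h)\le f_t(x)$ for some $h\in H_t$, or
$$d(x,y)+f_s(y)<f_t(x)$$
for some neighbor $s$ of $t$ in $T$ and some $y\in X_s$.

**(B)** For every demand $(a,b)$ with $t_{ab}=t$, some $x\in X_t\cap E_{ab}$ has $f_t(x)<\infty$.

The **size** of a certificate is $\sum_t|H_t|$.

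**Lemma 3.** *For every certificate, the set $H=\bigcup_tH_t$ has cost at most $(2+\varepsilon)r$.*

*Proof.* Whenever $f_t(x)$ is finite, some hub of $H$ is within distance $f_t(x)$ of $x$. This follows by induction on the integer $f_t(x)$. In the first case of (A) it is immediate. In the second case $f_s(y)<f_t(x)$, so some hub is within $f_s(y)$ of $y$, and hence within $d(x,y)+f_s(y)<f_t(x)$ of $x$.

By (B), every demand $(a,b)$ therefore has a vertex $x\in E_{ab}$ and a hub $h\in H$ with $d(x,h)\le R$. Then
$$c_{ab}(h)\le c_{ab}(x)+2d(x,h)\le r+2R=(2+\varepsilon)r. \qquad ∎$$

**Lemma 4.** *If $H^*\subseteq\mathcal H$ has cost at most $r$, then there is a certificate of size $|H^*|$.*

*Proof.* For each $h\in H^*$, choose one node $t_h$ whose bag contains $h$. Let $H_t=\{h\in H^*:t_h=t\}$, so that $\sum_t|H_t|=|H^*|$. For $x\in X_t$, define
$$g_t(x)=\min_{h\in H^*}\Big(\lceil d(x,h)\rceil+d_T(t,t_h)\Big).$$
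Set $f_t(x)=g_t(x)$ if $g_t(x)\le R$, and $f_t(x)=\infty$ otherwise.

*Rule (A).* Suppose $f_t(x)$ is finite, and let $h$ attain the minimum in $g_t(x)$. If $t=t_h$, the first case of (A) holds. Otherwise, let $s$ be the neighbor of $t$ on the path to $t_h$. A shortest $x$–$h$ path in $G$ meets both $X_t$ and $X_{t_h}$, so by (T1) it contains a vertex $y\in X_s$. Then
$$
\begin{aligned}
d(x,y)+g_s(y)&\le d(x,y)+\lceil d(y,h)\rceil+d_T(t,t_h)-1\\
&<d(x,h)+d_T(t,t_h)\ \le\ f_t(x).
\end{aligned}
$$
In particular $g_s(y)\le R$, so $f_s(y)=g_s(y)$ and the second case of (A) holds.

*Rule (B).* Let $t=t_{ab}$, and pick $h\in H^*\cap E_{ab}$. Lemma 2 gives $x\in X_t\cap E_{ab}$ with $d(x,h)\le r/2$. Hence $g_t(x)\le\lceil r/2\rceil+L-1<R$, and $f_t(x)$ is finite. ∎

## 4. The algorithm

**Lemma 5.** *In time $O^*((\mathrm{tw}/\varepsilon)^{O(\mathrm{tw})})$ one can find a certificate of minimum size, or determine that none exists.*

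*Proof.* The rules at a node $t$ involve only the states of $t$, its parent and its at most two children. For a state $\pi$ of the parent and a state $\sigma=(H_t,f_t)$ of $t$, compute bottom-up
$$M_t(\pi,\sigma)=|H_t|+\min\sum_{s\text{ child of }t}M_s(\sigma,\sigma_s).$$
The minimum ranges over all choices of states $\sigma_s$ for the children that, together with $\pi$ and $\sigma$, satisfy (A) and (B) at $t$. It is $\infty$ if there is no such choice. At a leaf the only choice to test is the empty one. At the root, $\pi$ is omitted.

Once $\sigma$ and the $\sigma_s$ are fixed, the subtrees of different children do not interact. By induction, $M_t(\pi,\sigma)$ is therefore the least size of an assignment of states to the subtree of $t$ that satisfies all the rules there, given $\pi$ and $\sigma$. The smallest entry at the root is the minimum size of a certificate, and backtracking recovers one.

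Each node has at most $N=(2R+4)^m$ states, so the running time is $O^*(N^4)$. Since $R=L+L/\varepsilon$, we have $2R+4\le C\ln n/\varepsilon$ for an absolute constant $C$. The exponential series gives $(\ln n)^j\le j!\,e^{\ln n}\le j^jn$ for every positive integer $j$. Taking $j=4m$, we obtain
$$N^4\le(C\ln n/\varepsilon)^{4m}\le(4Cm/\varepsilon)^{4m}\,n .$$
As $m=O(\mathrm{tw})$, this is the stated bound. ∎

*Proof of Theorem 1.* OPT is one of the at most $n^3$ numbers $c_{ab}(h)$ with $(a,b)\in\mathcal D$ and $h\in\mathcal H$. If they are all zero, any solution is optimal. Otherwise, let $\lambda$ be the least positive one.

Apply Lemma 5 with $r$ equal to each positive number in this list, and also with $r=\lambda/4$. Whenever it returns a certificate of size at most $k$, extend $\bigcup_tH_t$ to exactly $k$ hubs, which cannot increase its cost. Output the cheapest solution found, measured in the original lengths.

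By Lemmas 4 and 3, every run with $r\ge\mathrm{OPT}$ yields a solution of cost at most $(2+\varepsilon)r$. If $\mathrm{OPT}>0$, the run with $r=\mathrm{OPT}$ gives the required guarantee. If $\mathrm{OPT}=0$, the run with $r=\lambda/4$ gives cost at most $3\lambda/4<\lambda$, and hence cost 0. ∎

## 5. No factor below 2 is possible

**Proposition 6.** *For every $\varepsilon\in(0,1]$, it is NP-hard to approximate MA$k$HC within a factor of $2-\varepsilon$, even on unweighted stars.*

*Proof.* Let $(Q,k)$ be an instance of Vertex Cover with at least one edge and $1\le k\le|V(Q)|$. Let $G$ be a star with leaf set $V(Q)$. All vertices are clients, the leaves are the hub locations, and the edges of $Q$ are the demands.

For a demand $(a,b)$ and a leaf $h$, we have $c_{ab}(h)=2$ if $h\in\{a,b\}$, and $c_{ab}(h)=4$ otherwise. So $\mathrm{OPT}=2$ if $Q$ has a vertex cover of size $k$, and $\mathrm{OPT}=4$ otherwise. A $(2-\varepsilon)$-approximation distinguishes these cases. ∎

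Stars have treewidth 1. Hence, unless P = NP, no algorithm parameterized by treewidth achieves a constant factor below 2. In particular, the approximation scheme asked for in [1] does not exist unless P = NP.

## References

1. M. P. L. Benedito, L. P. Melo and L. L. C. Pedrosa. A parameterized approximation algorithm for the Multiple Allocation $k$-Hub Center. *LATIN 2022*, 141–156. arXiv:2205.13030.
2. H. L. Bodlaender and T. Hagerup. Parallel algorithms with optimal speedup for bounded treewidth. *SIAM J. Comput.* 27 (1998), 1725–1746.
3. G. Borradaile and E. W. Chambers. Covering nearly surface-embedded graphs with a fixed number of balls. *Discrete Comput. Geom.* 51 (2014). arXiv:1403.8086.
4. E. D. Demaine, F. V. Fomin, M. Hajiaghayi and D. M. Thilikos. Fixed-parameter algorithms for $(k,r)$-center in planar graphs and map graphs. *ACM Trans. Algorithms* 1 (2005), 33–47.
5. A. E. Feldmann and T. A. Vu. Generalized $k$-Center: distinguishing doubling and highway dimension. *WG 2022*. arXiv:2209.00675.
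6. C. Gavoille, D. Peleg, A. Raspaud and É. Sopena. Small $k$-dominating sets in planar graphs with applications. *WG 2001*.
7. I. Katsikarelis, M. Lampis and V. Th. Paschos. Structural parameters, tight bounds, and approximation for $(k,r)$-center. *Discrete Appl. Math.* 264 (2019), 90–117. arXiv:1704.08868.
8. T. Korhonen. A single-exponential time 2-approximation algorithm for treewidth. *FOCS 2021*.
9. M. Lampis. Parameterized approximation schemes using graph widths. *ICALP 2014*.
10. P. D. Seymour and R. Thomas. Graph searching and a min-max theorem for tree-width. *J. Combin. Theory Ser. B* 58 (1993), 22–33.
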